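\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}\newcommand{\fd}{\mathfrak d}\newcommand{\fr}{\mathfrak r}
\newcommand{\cf}{C_{n,r}}\newcommand{\di}{\partial}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[The corrected Durfee bound]{The corrected Durfee bound for complete intersections of large codimension, order or Milnor number}
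\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kerner and N\'emethi conjectured that the Milnor number and the geometric genus of an isolated complete intersection singularity of dimension $n\ge3$ and codimension $r$ satisfy $\mu\ge\cf p_g$. They proved this for homogeneous germs, and for Newton non-degenerate germs whose diagrams are large multiples of fixed ones.

We prove it, with no assumption of non-degeneracy, for all germs of codimension $r\ge300\,n\ln n$, for all germs whose equations have orders $d_i$ with $\sum(d_i-1)\ge36\,n\ln(6r)$, and for all germs whose Milnor number exceeds a constant depending only on $n$. So in each dimension the conjecture can fail for at most finitely many values of $(r,\mu,p_g)$. We also find the sharp second term of the bound.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $(X,0)=\{f_1=\dots=f_r=0\}\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n$, so that $N=n+r$. Write $\mu$ for its Milnor number and $p_g$ for its geometric genus. Durfee asked whether $\mu\ge6p_g$ for $n=2$, \cite{Durfee}. Kerner and N\'emethi showed that this fails for $r\ge2$. For $n\ge3$ they conjectured the corrected bound
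\begin{equation}\label{Eq.Conj}
\mu\ge\cf\,p_g,\qquad \cf:=\frac{\binom{N-1}{n}\,N!}{\stir{N}{r}\,r!},
\end{equation}
where $\stir{N}{r}$ is the Stirling number of the second kind, \cite{KN13}. As $r$ grows, $\cf$ decreases from $(n+1)!$ to $2^n$.

They proved \eqref{Eq.Conj} for homogeneous germs in \cite{KN13}. The main theorem of \cite{KN14} gives it for Newton non-degenerate germs whose diagrams are sufficiently large multiples of fixed convenient diagrams. For surfaces, bounds of this type were obtained in \cite{KoN} and \cite{Enokizono}. For hypersurfaces, \eqref{Eq.Conj} is a consequence of the recent preprint \cite{LYZ}, which also reports a proof proposed by Du. Here we consider arbitrary germs of arbitrary codimension.

\subsection{}
We may assume that $d_i:=\ord f_i\ge2$ for all $i$, since $\cf$ decreases with $r$. Put
\[D:=\sum_{i=1}^r(d_i-1).\]

\begin{Theorem}\label{Thm.Main}
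Let $(X,0)$ be an ICIS of dimension $n\ge3$. Then $\mu>\cf\,p_g$ in each of the following cases:
\begin{enumerate}
\item $D\ge36\,n\ln(6r)$;
\item $r\ge300\,n\ln n$;
\item $\mu\ge\mu_0(n)$, where $\mu_0(n)$ is a computable constant that depends only on $n$.
\end{enumerate}
In particular, for each $n\ge3$ at most finitely many triples $(r,\mu,p_g)$ can come from counterexamples to \eqref{Eq.Conj}.
\end{Theorem}

\begin{Remark}
1. Dilating a Newton diagram makes $D$ large. So for $n\ge3$ case (1) contains the inequality of \cite[Theorem 1.1]{KN14}. The germ may now be degenerate, one large equation is enough, and the threshold is explicit and independent of the diagrams.

2. In case (2) nothing is assumed besides the embedding dimension.

3. We do not prove \eqref{Eq.Conj} in full. The germs of dimension $n$ not covered by the theorem have bounded embedding dimension and bounded Milnor number. We have not optimized the constants.
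\end{Remark}

\subsection{}
The proof gives a stronger inequality, which involves the Milnor number $\mu'$ of a general hyperplane section. Put
\[\kappa_{n,r}:=\frac{(N-1)\,\cf}{2\,C_{n-1,r}}-N.\]

\begin{Theorem}\label{Thm.Second}
Let $n\ge3$.
\begin{enumerate}
\item Every ICIS of dimension $n$ satisfies $\mu+\mu'\ge\cf\,p_g$ and
\[\mu-\cf\,p_g\ \ge\ \Big(\kappa_{n,r}-\frac{2n^4\ln(6r)}{D}\Big)\mu'.\]
\item One has $\kappa_{n,r}>\frac{2n-5}{3}$. This coefficient is sharp: for homogeneous germs with $d_1=\dots=d_r\to\infty$, the ratio $(\mu-\cf\,p_g)/\mu'$ tends to $\kappa_{n,r}$.
\end{enumerate}
\end{Theorem}

For example, $\kappa_{n,1}=\frac{(n+1)(n-2)}2$ and $\kappa_{3,r}=\frac{r^2+7r+4}{3r(r+1)}$. For $n=2$ the same formula gives $-\frac{r-1}{3r+1}$, in agreement with the failure of \eqref{Eq.Conj} for surfaces found in \cite{KN13}.

\subsection{}
We reduce modulo a large prime $p$ and filter the ring of the thickening $\{f_1^p=\dots=f_r^p=0\}$ by the powers of $(f_1,\dots,f_r)$. This bounds $p_g$ by the integral of a convex function over the cube $[0,1]^r$. The mean of the same function over a simplex computes $\mu+\mu'$. The coefficient $\cf$ comes from comparing the slices of the cube with the simplex. Most of the work goes into removing $\mu'$. For this we estimate, in low degrees, the effect of allowing poles along the first blowup. Then we carry this estimate to all degrees.

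Comparing polar multiplicities with Frobenius coefficients on the first blowup is the method used for hypersurfaces by Du (as described in \cite[\S1.2]{LYZ}) and in \cite{LYZ}. The link between Frobenius coefficients and the derivatives of $f^{p-1}$ appears in \cite{ABL}. Our Lemma \ref{Lem.Coupling} takes the place of the FKG-type inequality used in \cite{KN14}. The volume functions of \S\ref{Sec.Volumes} take the place of mixed covolumes, in the spirit of \cite{KaKh}.

\section{Preliminaries}
\subsection{The coefficient $\cf$}
Let $Q=[0,1]^r$ and $S=|a|:=a_1+\dots+a_r$. Denote the integral over $Q$ by $\E$, and put $\rho_k:=\E S^k/\E S^{k-1}$. The generating function of the Stirling numbers gives $\E S^n/n!=r!\stir Nr/N!$. Hence
\begin{equation}\label{Eq.C}
\cf=\binom{N-1}{n}\frac{n!}{\E S^n},\qquad \frac{\cf}{C_{n-1,r}}=\frac{N-1}{\rho_n},\qquad
1+\kappa_{n,r}=\frac{N-1}{\rho_n}\Big(\frac{N-1}2-\rho_n\Big).
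\end{equation}
For random vectors we write $Y\prec Y_0$ if every continuous convex function has no larger mean at $Y$ than at $Y_0$. For real variables with equal means this holds whenever the distribution function of $Y$ lies first below and then above that of $Y_0$ (the cut criterion).

\begin{Lemma}\label{Lem.Moments}
1. For $k\ge2$ one has $\frac r2\le\rho_{k-1}\le\rho_k\le\frac r2+\frac{k-1}6$ and $\rho_k-\rho_{k-1}\le\frac29$.

2. Put $\theta:=r/\ln(6r)$. On $[0,\theta]$ the density of $S$ lies between $\frac12\frac{S^{r-1}}{(r-1)!}$ and $\frac{S^{r-1}}{(r-1)!}$.
\end{Lemma}
\begin{proof}
1. Give $Q$ the probability density proportional to $S^{k-2}$. For this measure $\rho_k-\rho_{k-1}=\Var(S)/\rho_{k-1}$. So the $\rho_k$ increase, starting from $\rho_1=r/2$. Put $R=S-a_i$. For $a_i'>a_i$ the ratio $(a'_i+R)^{k-2}/(a_i+R)^{k-2}$ does not increase with $R$. So the conditional mean of $R$ does not increase with $a_i$, and $\Cov(a_i,R)\le0$. Hence $\Var(S)\le\sum\Var(a_i)$. The density of $1-a_i$ is non-increasing, so its law is that of $UZ$, with $U$ uniform on $[0,1]$ and $Z\in[0,1]$ independent of $U$. If $\zeta$ is the mean of $Z$, then $\Var(a_i)\le\zeta/3-\zeta^2/4\le1/9$. Thus $\rho_k-\rho_{k-1}\le2/9$.

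The density $6a(1-a)$ precedes the uniform one in the order $\prec$. So integration by parts gives
\[\E S^k-\tfrac r2\,\E S^{k-1}=(k-1)\sum_i\E\Big[\tfrac{a_i(1-a_i)}2S^{k-2}\Big]\le\tfrac{(k-1)r}{12}\,\E S^{k-2}\le\tfrac{k-1}6\,\E S^{k-1}.\]

2. The density is $\frac{S^{r-1}}{(r-1)!}$ times the fraction of the simplex $\{a\ge0,\ |a|=S\}$ that lies in $Q$. This fraction is $1$ for $S\le1$. For $1<S\le\theta$ it is at least $1-r(1-1/S)^{r-1}\ge1-re^{-(r-1)/\theta}\ge1-e/6$.
\end{proof}

\subsection{Slices of the cube}
Let $Q_S:=\{a\in Q:|a|=S\}$ and $\Delta:=\{b\in\R^r_{\ge0}:|b|=1\}$, with their uniform probability measures.

\begin{Lemma}\label{Lem.Coupling}
Let $0\le S_1<S_2<r$. There are random points $a'\in Q_{S_1}$ and $a\in Q_{S_2}$, each uniformly distributed, such that $b:=(a-a')/(S_2-S_1)$ lies in $\Delta$ and $b\prec b_0$, where $b_0$ is uniform on $\Delta$.

In particular, taking $S_1=0$, the mean of a continuous convex function over $Q_S$ does not exceed its mean over $S\Delta$.
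\end{Lemma}
\begin{proof}
We use Knothe's triangular coupling and induction on $r$. The case $r=1$ is trivial. Let $\gamma$ and $\Gamma$ be the density and the distribution function of a sum of $r-1$ independent uniform variables. The $u$-quantile $x_u(S)$ of the first coordinate on $Q_S$ is defined by $\Gamma(S-x_u)=(1-u)\Gamma(S)+u\Gamma(S-1)$. Therefore
\[Y:=1-\di_Sx_u=\frac{h(u)}{J(u)},\qquad h(u):=(1-u)\gamma(S)+u\gamma(S-1),\quad J(u):=\gamma(S-x_u).\]
Let $u$ be uniform on $[0,1]$. Let $1-Y_0$ be the first coordinate of $b_0$, so that $Y_0^{r-1}$ is uniform. We claim that $0\le Y\le1$ and $Y\prec Y_0$.

For $r=2$ one has $Y=1-u$ or $Y=u$. Let $r\ge3$ and $q=\frac{r-1}{r-2}$. By Brunn--Minkowski, $\gamma^{q-1}$ is concave on its support. Since $d(\gamma^q)/d\Gamma=\frac q{q-1}(\gamma^{q-1})'$, the function $J^q$ is concave in $u$. Then $J$ is concave too, and $h$ is its chord. So $0\le Y\le1$. The set
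\[\{(u,\eta):Y(u)^{r-1}\le\eta\}=\{h(u)^q\eta^{1-q}\le J(u)^q\},\qquad \eta>0,\]
is convex. Thus the distribution function of $Y^{r-1}$ is concave where it is positive, and it equals $1$ at $\eta=1$. So it lies first below and then above the diagonal. The mean of $x_u$ is $S/r$, so $Y$ and $Y_0$ both have mean $1-1/r$. The cut criterion proves the claim.

Put $a'_1=x_u(S_1)$ and $a_1=x_u(S_2)$. Then $1-b_1$ is the average of $Y$ over $S\in[S_1,S_2]$, so $1-b_1\prec Y_0$ by Jensen's inequality. Given $u$, couple the remaining coordinates by induction. For a convex $\phi$, the conditional mean of $\phi(b)$ is then at most the mean of $\phi(b_1,(1-b_1)\tilde b)$, where $\tilde b$ is uniform on the simplex in $\R^{r-1}$. The latter mean is a convex function of $b_1$, and the lemma follows.
\end{proof}

\subsection{The Jacobian module}\label{Sec.Jacobian}
By finite determinacy and Bertini's theorem we may assume that the $f_i$ are polynomials and that $X\subset\C^N$ is smooth off the origin. Put $A=\C[x_1,\dots,x_N]$ and $\cO=A/(f_1,\dots,f_r)$. Let $\fm$ be the ideal of the origin. All lengths $\ell$, multiplicities and parameter ideals are taken at the origin. We often use that the kernel and the cokernel of an endomorphism of a module of finite length have equal lengths.

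Fix a resolution $\pi:\tilde X\to X$ which is an isomorphism off the origin, with $\fm\cO_{\tilde X}=\cO_{\tilde X}(-Z)$. Choose general linear coordinates and put $z=x_N$. A prime marks the objects attached to $X':=X\cap\{z=0\}\subset\C^{N-1}$. For a generator $\omega$ of $\omega_X$ and $i\in\Z$ put
\[\fb_i:=\{g\in\cO:\ g\omega\in\Gamma(\tilde X,\omega_{\tilde X}(-iZ))\},\qquad \fb:=\fb_0.\]
Then $\ell(\cO/\fb)=p_g$, $\ \fm\fb_i\subset\fb_{i+1}$, $\ (\fb_i:z)=\fb_{i-1}$, and $\fb_i=\cO$ for $i\ll0$. Consequently
\begin{equation}\label{Eq.lambda}
\lambda_i:=\ell\big(\cO/(\fb_i+z\cO)\big)=\ell(\fb_{i-1}/\fb_i),\qquad \sum_{i\le0}\lambda_i=p_g.
\end{equation}

In $\cO[t]=\cO[t_1,\dots,t_r]$ put $\xi_i=\sum_lt_l\,\di_if_l$. Let $M^j\subset\cO[t]_j$ be the part of degree $j$ of the subalgebra $\cO[\xi_1,\dots,\xi_N]$. So $M=M^1$ is the Jacobian module. Fix $c\ge1$ such that $\fm^c\subset\fb$ and $\fm^c\cO[t]_1\subset M$, and such that the last inclusion also holds for $X'$.

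Let $\mu^{(i)}$ be the Milnor number of a general linear section of codimension $i$, with $\mu^{(n)}=\mult(X,0)-1$ and $\mu^{(n+1)}=1$. Put
\[e_i:=\mu^{(i)}+\mu^{(i+1)},\qquad \bar e_i:=e_i\Big/\binom{N-1-i}{r-1}\qquad(0\le i\le n).\]
By the L\^e--Greuel formula, the $e_i$ are the mixed Buchsbaum--Rim multiplicities of $M$ and $\fm$, see \cite{Gaffney}, \cite{KT}. This means that for $j\gg0$, and for $l=0$ or $l\gg0$,
\begin{equation}\label{Eq.BR}
\ell\big(\cO[t]_j/\fm^lM^j\big)=\sum_{i=0}^ne_i\,\frac{l^i\,j^{N-1-i}}{i!\,(N-1-i)!}+O\big((j+l)^{N-2}\big).
\end{equation}
Note that $e_i(X')=e_{i+1}(X)$ and $\bar e_i(X')=\bar e_{i+1}(X)$. By \eqref{Eq.C},
\begin{equation}\label{Eq.V}
V_0:=\frac{\bar e_0}{n!}\,\E S^n=\frac{\mu+\mu'}{\cf},\qquad
V_1:=\frac{\bar e_1}{(n-1)!}\,\E S^{n-1}=\frac{e_1}{C_{n-1,r}}=\frac{N-1}{\rho_n}\cdot\frac{e_1}{\cf}.
\end{equation}

\subsection{Reduction modulo $p$}
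Any finite collection of algebraic data is defined over a finitely generated subring of $\C$. Its usual properties persist at a general closed point of that ring: the properties of the resolution, the colengths of given ideals, given inclusions of modules. We use countably many such data. By a diagonal choice we fix a sequence of reductions to finite fields, of characteristics $p\to\infty$, such that each datum behaves in this way for almost all terms. We keep the same letters for the reductions. We pass to subsequences without further notice.

\subsection{Volume functions and their convexity}\label{Sec.Volumes}
Here $n\ge2$ is allowed, so the results apply to $X'$ as well.

\begin{Lemma}\label{Lem.Minkowski}
Let $I\subset\cO$ be an ideal of finite colength and let $\fq$ be a parameter ideal. In any characteristic,
\[\ell(\cO/I\fq^l)^{1/n}\le\ell(\cO/I)^{1/n}+\ell(\cO/\fq^l)^{1/n},\qquad \ell(\cO/\fq^l)=\binom{l+n-1}{n}\ell(\cO/\fq).\]
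\end{Lemma}
\begin{proof}
The colength of a monomial ideal in $n$ variables is the volume of the region under its staircase. This region is star-shaped, and the radial function for a product of two ideals is at most the sum of their radial functions. So, by Minkowski's inequality in $L^n$, the $n$th root of the colength is subadditive on monomial ideals. (This is the dual Brunn--Minkowski inequality of \cite{Lutwak}.)

The completion of $\cO$ is Cohen--Macaulay. So it is free of rank $\ell(\cO/\fq)$ over the power series ring in the generators of $\fq$. The initial module of $I$ is a direct sum of monomial ideals, and its product with the $l$th power of the maximal ideal lies in the initial module of $I\fq^l$. Apply the monomial case to each summand, and then Minkowski's inequality for sums.
\end{proof}

Let $R_{j,s}\subset\cO[t]_j$ be one of the three families
\[M^j,\qquad \fm^sM^j,\qquad (M^j:z^s).\]
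Order the monomials in $t$ lexicographically. Let $\fa_{a,s}\subset\cO$ be the ideal of the coefficients of $t^a$ in those elements of $R_{|a|,s}$ which involve no larger monomial. Then $\ell(\cO[t]_j/R_{j,s})=\sum_{|a|=j}\ell(\cO/\fa_{a,s})$. For $b,b'\in\N^{r+1}$ one has $\fa_b\fa_{b'}\subset\fa_{b+b'}$ and $\fa_b\supset\fm^{c|b|}$. In characteristic $p$ we define $R_{j,s}$ and $\fa_b$ by the same formulas.

\begin{Lemma}\label{Lem.Volume}
There is a function $v\ge0$ on $\R^{r+1}_{>0}$, with $v^{1/n}$ convex and homogeneous of degree one, such that the following holds whenever $b_k\in\N^{r+1}$ and $b_k/k\to b\in\R^{r+1}_{>0}$.
\begin{enumerate}
\item Over $\C$ one has $k^{-n}\ell(\cO/\fa_{b_k})\to v(b)$.
\item For each $\epsilon>0$ there are $m\ge1$ and a parameter ideal $\fq$ with $\ell(\cO/\fq)\le n!\,m^n(v(b)+\epsilon)$, such that $\fq^{\lfloor k/m\rfloor}\subset\fm^c\fa_{b_k}$ for $k\gg0$. This also holds in the reductions, with $k=p$.
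\end{enumerate}
\end{Lemma}
\begin{proof}
The formula ``volume $=$ multiplicity'', \cite[Theorem 3.1]{Cutkosky}, says that for $b\in\N^{r+1}$ the limits of $\ell(\cO/\fa_{kb})/k^n$ and of $e(\fa_{kb})/(n!\,k^n)$ exist and agree. Call them $v(b)$. By the Minkowski inequality $e(IJ)^{1/n}\le e(I)^{1/n}+e(J)^{1/n}$, \cite[\S17.7]{HS}, the function $v^{1/n}$ is subadditive. It is homogeneous and $O(|b|)$, so it extends to a continuous convex function on the open orthant.

Choose a rational $b'$ close to $b$, with $b'<b$ in each coordinate. Choose a large $m$ with $mb'$ integral, and put $u=\lceil2cm|b-b'|\rceil$. For $k\gg0$ and $l=\lfloor k/m\rfloor$,
\[\fm^c\fa_{b_k}\supset\fa_{mb'}^l\,\fm^{c+c|b_k-lmb'|}\supset(\fa_{mb'}\fm^u)^l.\]
Let $\fq$ be a minimal reduction of $\fa_{mb'}\fm^u$. Its colength satisfies the required bound by the Minkowski inequality. Only finitely many elements of the family were used, so the inclusion persists in the reductions. This proves (2) and the upper bound in (1).

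For the lower bound take a rational $b''>b$ close to $b$, and $m$ with $mb''$ integral. Then $\fa_{\lceil k/m\rceil mb''}\supset\fa_{b_k}\fm^{\lceil2ck|b''-b|\rceil}$ for $k\gg0$. Apply Lemma \ref{Lem.Minkowski} with a fixed parameter ideal.
\end{proof}

The operator $\di/\di t_i$ maps $R_{j+1,s}$ to $R_{j,s}$. So over $\C$ the ideals $\fa_{a,s}$ decrease with $a$. Hence $v(a,\sigma)^{1/n}$ is non-decreasing and Lipschitz in $a$, and extends continuously to $a\in\R^r_{\ge0}$.

From now on $v(a)$ denotes the function of the family $M^j$, and $v(a,\sigma)$ that of $(M^j:z^s)$. By \eqref{Eq.BR} and dominated convergence,
\begin{equation}\label{Eq.mean}
\text{the mean of $v(a)$ over $S\Delta$ equals }\ \bar e_0S^n/n!.
\end{equation}

\begin{Lemma}\label{Lem.nu}
One has $\bar e_0/\bar e_1\ge\bar e_1/\bar e_2\ge\dots\ge\bar e_{n-1}/\bar e_n\ge D/r$.
\end{Lemma}
\begin{proof}
For the family $\fm^sM^j$, the mean of the volume function over $\Delta\times\{\sigma\}$ is $\frac1{n!}\sum_i\binom ni\bar e_i\sigma^i$, by \eqref{Eq.BR}. Its $n$th root is the $L^n$-norm of a non-negative function convex in $\sigma$, so it is convex in $\sigma$. Its second derivative at $0$ gives $\bar e_1^2\le\bar e_0\bar e_2$. Apply this to the linear sections. Finally, the Jacobian module of the curve section lies in $\bigoplus_i\fm^{d_i-1}t_i$. Hence $r\bar e_{n-1}=e_{n-1}\ge D\mult(X,0)=D\bar e_n$.
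\end{proof}

\subsection{The module of poles along $X$}\label{Sec.Poles}
In any characteristic put
\[P:=A[t]\Big/\sum_l(f_l+\di_{t_l})A[t],\]
and let $P_k$ be the image of the polynomials of degree $\le k$ in $t$. The operators $f_l+\di_{t_l}$ commute, and their leading parts $f_l$ form a regular sequence. So the Koszul complex gives $P_k/P_{k-1}=\cO[t]_k$. In particular $P'_k=P_k/zP_k$. The operators $\nabla_i=\di_i+\sum_lt_l\di_if_l$ commute with each other and with all $f_l+\di_{t_l}$. They make $P$ a module over the Weyl algebra, and $\nabla_i$ acts on $\cO[t]$ as multiplication by $\xi_i$.

Over $\C$, sending $t^a$ to the class of $\prod_l(-1)^{a_l}a_l!\,f_l^{-a_l-1}$ identifies $P$ with the local cohomology module $H^r_X(A)$. We need two standard facts about it.
\begin{itemize}
\item It is regular holonomic, with characteristic cycle $[T^*_X]+\mu'[T^*_0]$, where $T^*_X$ and $T^*_0$ are the conormal varieties of $X$ and of the origin. Indeed, it corresponds to the dual of the perverse sheaf $\C_X[n]$, and the complex link of $(X,0)$ is the Milnor fibre of $(X',0)$. See \cite{Dimca}.
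\item Like every regular holonomic module, it has a good filtration $F^\circ$ whose graded module has radical annihilator. This is \cite[Corollary 5.1.11]{KK}, applied on $\mathbb P^N$.
\end{itemize}

\begin{Lemma}\label{Lem.Poles}
Over $\C$ put $U^0_k:=\sum_{|\alpha|\le k}A\nabla^\alpha1\subset P_k$. Then
\[\ell\big(P_k/(U^0_k+z^sP_k)\big)\ \ge\ \mu'\,\frac{s\,k^{N-1}}{(N-1)!}-e_2\,\frac{s^2k^{N-2}}{2\,(N-2)!}-O\big((k+s)^{N-1}\big).\]
\end{Lemma}
\begin{proof}
Put $F_k=F^\circ_{k+k_0}\cap P_k$, with $k_0$ large. This is a good filtration with $1\in F_0$. So $U^0_k\subset F_k$, and $F=P$ off the origin. An operator of order $m$ whose symbol vanishes on $T^*_X\cup T^*_0$ raises both $F^\circ$ and $P$ by at most $m-1$. So the ideal of this union annihilates $\mathrm{gr}^F$.

Let $K=\bigoplus K_k$ be the kernel of $\mathrm{gr}^F\to\cO[t]$, that is, $K_k=(F_k\cap P_{k-1})/F_{k-1}$. It is supported on $T^*_0$, with multiplicity $\mu'$. The module $\fm K$ is supported on $T^*_0\cap T^*_X$, which has dimension less than $N$. So is the quotient of the image of $\mathrm{gr}^F$ by $\bigoplus M^j$. Hence
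\[\ell(K_k)=\mu'\frac{k^{N-1}}{(N-1)!}+O(k^{N-2}),\qquad \ell(zK_k)=O(k^{N-2}).\]
We deduce three estimates:
\begin{align}
\ell(P_k/F_k)&=\mu\,k^N/N!+O(k^{N-1}),\label{Eq.F1}\\
\ell\big(P_k/(F_k+zP_k)\big)&\ge\mu'\,k^{N-1}/(N-1)!-O(k^{N-2}),\label{Eq.F2}\\
\ell\big((P_k\cap F_{k+i})/F_k\big)&\le i\,e_1k^{N-1}/(N-1)!+O\big((k+i)^{N-1}\big).\label{Eq.F3}
\end{align}
For \eqref{Eq.F1}, the difference $\ell(P_k/F_k)-\ell(P_{k-1}/F_{k-1})$ equals $\ell(\cO[t]_k/M^k)-\ell(K_k)+O(k^{N-2})$, and $e_0-\mu'=\mu$. For \eqref{Eq.F2}, the kernel of $z$ on $P_k/F_k$ contains its kernel on $K_{k+1}$. For \eqref{Eq.F3}, let $m\ge k$. The module $(P_k\cap F_{m+1})/(P_k\cap F_m)$ embeds in $K_{m+1}$, so $z$ kills a submodule of colength $O(m^{N-2})$. This submodule lies in the kernel of $z$ on $P_k/(P_k\cap F_m)$. The length of that kernel is at most $\ell(P_k/(F_k+zP_k))\le\sum_{j\le k}\ell(\cO'[t]_j/M'^j)$. Now apply \eqref{Eq.BR} to $X'$ and sum over $m$.

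Let $F'$ be such a filtration for $X'$, and let $\bar F_m$ be the image of $F_m$ in $P'$. Increase $k_0$ so that $F$ contains lifts of a finite set of generators of $F'$, each in its own degree. Then $F'_m\subset\bar F_m$. Comparing \eqref{Eq.F2} for $X$ with \eqref{Eq.F1} for $X'$ gives $\ell(\bar F_m/F'_m)=O(m^{N-2})$.

The $z$-adic filtration gives $\ell(P_k/(F_k+z^sP_k))=\sum_{i<s}\ell(P'_k/Y_i)$, where $Y_i$ is the image of $\{u\in P_k:z^iu\in F_k\}$. Since $\nabla_N^i(z^iu)\equiv i!\,u$ modulo $zP$, we have $Y_i\subset P'_k\cap\bar F_{k+i}$. So \eqref{Eq.F1} and \eqref{Eq.F3} for $X'$ give
\[\ell(P'_k/Y_i)\ge\mu'\frac{k^{N-1}}{(N-1)!}-i\,e_2\frac{k^{N-2}}{(N-2)!}-O\big((k+i)^{N-2}\big).\]
Summing over $i<s$ finishes the proof.
\end{proof}

The same lower bound, with the same error term, holds in almost all the reductions. Indeed, all the modules $P_k/(U^0_k+z^sP_k)$ are defined and finitely generated over one finitely generated subring of $\C$. Their formation commutes with base change, and the dimension of the fibre can only grow under specialization.

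\section{The main estimate}
\subsection{Profiles}
In characteristic $p$ put $T:=\cO[t]/(t_1^p,\dots,t_r^p)$. Call a graded $\cO$-submodule $G\subset T$ \emph{admissible} if it contains $\fm^c$ and is stable under all $\xi_i$ and all $\di/\di t_l$. For $a\in\{0,\dots,p-1\}^r$ let $I_a$ be its ideal of leading coefficients at $t^a$, defined as in \S\ref{Sec.Volumes}.

\begin{Lemma}\label{Lem.Profile}
Let an admissible $G$ be given for each $p$. Along a subsequence, the functions $p^{-n}\ell(\cO/I_{\lfloor pa\rfloor})$ converge uniformly on $[0,1)^r$ to a continuous function $w$ on $Q$. It is non-decreasing in each variable, and $w\le v$. Its mean over $Q_S$ has the form
\[\bar w(S)=\frac{\bar e_0}{n!}S^n-g(S)S^{n-1},\qquad\text{with $g\ge0$ non-decreasing.}\]
\end{Lemma}
We call $w$ the \emph{profile} of $G$. Note that $p^{-N}\ell(T/G)\to\E w$.
\begin{proof}
The ideals $I_a$ decrease with $a$, and $I_a\fa_b\subset I_{a+b}$, where $\fa_b\supset\fm^{c|b|}$ belongs to the family $M^j$. By Lemma \ref{Lem.Minkowski}, the $n$th roots of our functions are uniformly Lipschitz up to an error $O(1/p)$. So a subsequence converges uniformly. Lemmas \ref{Lem.Minkowski} and \ref{Lem.Volume}(2) give
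\[w(0)=0,\qquad w(a+b)^{1/n}\le w(a)^{1/n}+v(b)^{1/n}\quad(b\ge0).\]
Apply this to the pair $(a',a)$ of Lemma \ref{Lem.Coupling} and take $L^n$-norms. Since $v$ is convex, \eqref{Eq.mean} gives
\[\bar w(S_2)^{1/n}\le\bar w(S_1)^{1/n}+(S_2-S_1)(\bar e_0/n!)^{1/n}.\]
Thus $\bar w(S)=\frac{\bar e_0}{n!}(S-h(S))^n$, with $0\le h(S)\le S$ and $h$ non-decreasing. So $g(S)=\frac{\bar e_0}{(n-1)!}\int_0^{h(S)}(1-u/S)^{n-1}du$ is non-negative and non-decreasing.
\end{proof}

\subsection{Frobenius coefficients}\label{Sec.Frobenius}
In characteristic $p$ put $f=f_1\cdots f_r$ and $B:=A/(f_1^p,\dots,f_r^p)$. Filter $B$ by $B_j:=(f_1,\dots,f_r)^{r(p-1)-j}B$, with $B_j=B$ for $j\ge r(p-1)$. Define an $A$-linear map
\[\psi:P\to B,\qquad t^a\mapsto\prod_l(-1)^{a_l}a_l!\,f_l^{p-1-a_l},\]
where $t^a\mapsto0$ if some $a_l\ge p$. It is well defined, and $\psi\nabla_i=\di_i\psi$. It maps $P_j$ onto $B_j$ and identifies $B_j/B_{j-1}$ with $T_j$. On this graded module $\di_i$ acts as $\xi_i$, and $f_l$ acts as $-\di/\di t_l$.

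Let $\Phi:A\to A$ be the additive map with $\Phi(g^ph)=g\Phi(h)$ which sends $(x_1\cdots x_N)^{p-1}$ to $1$, and all other monomials with exponents less than $p$ to $0$. Then $\Phi\di_i=0$, and
\begin{equation}\label{Eq.coordinates}
B\longrightarrow\cO^{\oplus p^N},\qquad u\mapsto\big(\Phi(x^\beta u)\big)_{\beta\in\{0,\dots,p-1\}^N},
\end{equation}
is a semilinear bijection. It takes $\fb^{[p]}B$, the ideal generated by the $p$th powers of the elements of $\fb$, to $\fb^{\oplus p^N}$. For $m\in\Z$ put
\[W_m:=\big\{u\in B:\ \Phi(x^\beta u)\in\fb_{\lfloor(|\beta|-m)/p\rfloor}\ \text{ for all }\beta\in\N^N\big\}.\]
It is enough to impose this for the $\beta$ in \eqref{Eq.coordinates}, because $\fm\fb_i\subset\fb_{i+1}$. The $W_m$ are ideals of finite colength, and $W_m=B$ for $m\gg0$.

\begin{Lemma}\label{Lem.W}
One has $\fm W_m\subset W_{m-1}$, $\ \di_iW_m\subset W_{m+1}$, $\ (W_m:z)=W_{m+1}$, and $f^{p-1}\fb\subset W_0$.
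\end{Lemma}
\begin{proof}
The first inclusion is clear. The second follows from $\Phi(x^\beta\di_iu)=-\Phi(u\,\di_ix^\beta)$. For the third claim use the first one, together with $z\Phi(x^\beta u)=\Phi(x^\beta z^{p-1}\cdot zu)$ and $(\fb_i:z)=\fb_{i-1}$.

By \cite{Fedder}, the map $g\mapsto\Phi(f^{p-1}g)$ generates the module of $p^{-1}$-linear endomorphisms of $\cO$. So, up to a unit, it is the Cartier operator on $\omega_X=\cO\omega$. On $\tilde X$ this operator maps $\omega_{\tilde X}(-piZ)$ to $\omega_{\tilde X}(-iZ)$. Hence $\Phi(f^{p-1}\fb_{pi})\subset\fb_i$. Since $x^\beta\fb\subset\fb_{|\beta|}$, the last claim follows.
\end{proof}

Fix $\sigma>0$ and put $s=\lfloor\sigma p\rfloor$. By Lemma \ref{Lem.W} and the inclusion $W_0\subset\fb^{[p]}B$, the following three modules are admissible.
\begin{itemize}
\item $G^0\subset T$, the graded module of the ideal $\fb^{[p]}B$. Its profile is $w^0$.
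\item $G'\subset T'$, the graded module of the image of $\fb^{[p]}B$ in $B'=B/zB$. Its profile is $w'$.
\item $G\subset T$, where $G_j$ is the image of $B_j\cap W_{j+s}$. Its profile is $w$.
\end{itemize}
In the coordinates \eqref{Eq.coordinates}, $zB$ is defined by the conditions $\Phi(x^\beta u)\in z\cO$ for $\beta_N=p-1$. So $L:=B/(\fb^{[p]}B+zB)$ is a sum of $p^{N-1}$ copies of $\cO/(\fb+z\cO)$. Since $\ell(T/G^0)=p^Np_g$ and $\ell(T'/G')=\ell(L)=p^{N-1}\lambda_0$, Lemma \ref{Lem.Profile} gives
\begin{equation}\label{Eq.first}
p_g=\E w^0\le V_0,\qquad \lambda_0=\E w'\le V_1.
\end{equation}
The first inequality says that $\cf\,p_g\le\mu+\mu'$.

\subsection{The second term}
Put $\nu:=\bar e_1/\bar e_2$, and recall that $\theta=r/\ln(6r)$.

\begin{Proposition}\label{Prop.Main}
Let $n\ge3$ and $0<\sigma\le\frac{N-1}2-\rho_{n-1}$. Then
\[V_0-p_g\ \ge\ \big(\sigma(1-\eta)-\rho_n+\rho_{n-1}\big)V_1,\qquad\text{where}\quad
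\eta:=\frac{4(n-1)}{\theta\nu}\Big(\frac1{\ln6}+\frac{3\sigma}4\Big).\]
\end{Proposition}
\begin{proof}
We bound $\E w$ from below in Steps 1 and 2, and from above in Steps 3 and 4.

\smallskip
{\bf Step 1.} We claim that
\begin{equation}\label{Eq.count}
\E w\ \ge\ p_g+\E\big[\big(\tfrac{N-1}2-\sigma-S\big)w'\big].
\end{equation}
Put $C_j=B_j/(B_j\cap W_{j+s})$. This module vanishes for $j<0$ and for $j\gg0$. The natural map $C_{j-1}\to C_j$ has cokernel $T_j/G_j$. By Lemma \ref{Lem.W}, its kernel is the kernel of $z$ on $C_{j-1}$. Summing over $j$ we get $\ell(T/G)=\sum_{j\ge0}\ell(C_j/zC_j)$.

Let $\bar B_j$ and $\bar W_m$ be the images of $B_j$ and $W_m$ in $L$. The module $C_j/zC_j$ surjects onto $(\bar B_j+\bar W_{j+s})/\bar W_{j+s}$. Therefore
\begin{equation}\label{Eq.twosums}
\ell(T/G)\ \ge\ \sum_{j\ge0}\ell(L/\bar W_{j+s})-\sum_{j\ge0}\ell(L/\bar B_j).
\end{equation}
The second sum equals $\sum_jj\,\ell(T'_j/G'_j)$. To compute the first one, consider the summand of $L$ with index $\beta=(\beta',p-1)$. It contributes $\lambda_{\min(i,0)}$ to $\ell(L/\bar W_m)$, where $i=\lfloor(|\beta'|+p-1-m)/p\rfloor$. One has $i\ge1$ exactly for $m<|\beta'|$, and after that each $i\le0$ occurs $p$ times. By \eqref{Eq.lambda}, the total contribution over $m\ge0$ is $|\beta'|\lambda_0+p\cdot p_g$. Omitting the terms with $m<s$ costs at most $s\lambda_0$. So the first sum in \eqref{Eq.twosums} is at least
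\[p^Np_g+\big(\tfrac{(N-1)(p-1)}2-s\big)\ell(L).\]
Divide by $p^N$ and let $p\to\infty$ to get \eqref{Eq.count}.

\smallskip
{\bf Step 2.} By Lemma \ref{Lem.Profile} for $X'$ we have $\bar w'(S)=\frac{\bar e_1}{(n-1)!}S^{n-1}-g_1(S)S^{n-2}$, with $g_1$ non-decreasing. For the weight $S^{n-2}$ the mean of $S$ is $\rho_{n-1}$. So Chebyshev's inequality gives $\E[(S-\rho_{n-1})g_1S^{n-2}]\ge0$. Since $w'\ge0$ and $\frac{N-1}2-\sigma\ge\rho_{n-1}$, inequality \eqref{Eq.count} yields
\begin{equation}\label{Eq.lower}
\E w\ \ge\ p_g+\E\big[(\rho_{n-1}-S)w'\big]\ \ge\ p_g-(\rho_n-\rho_{n-1})V_1.
\end{equation}

\smallskip
{\bf Step 3.} Let $\chi$ be the indicator function of $\{S\le\theta\}$, and put
\[\Omega:=\sigma e_2\frac{\theta^{N-1}}{(N-1)!}\Big(1+\frac{\sigma(N-1)}{2\theta}\Big).\]
We claim that the function $g$ of the profile $w$ satisfies
\begin{equation}\label{Eq.low}
\E[\chi\,gS^{n-1}]\ \ge\ \frac{\sigma\bar e_1}{(n-1)!}\,\E[\chi S^{n-1}]-2\Omega.
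\end{equation}
Let $k=\lfloor\theta p\rfloor$. Put $U_j=\sum_{|\alpha|\le j}A\nabla^\alpha(\fm^c)\subset U^0_j$ and $\tilde U_j=\{u\in P_j:z^su\in U_j\}$. The image of $U_j$ in $\cO[t]_j$ is $\fm^cM^j$. Let $J_j$ be the image of $\tilde U_j$. Then
\[\fm^cM^j\subset J_j\subset H_j:=(\fm^cM^j:z^s).\]
By Lemma \ref{Lem.W} we have $\psi(U_j)\subset W_j$, so $\psi(\tilde U_j)\subset B_j\cap W_{j+s}$. Thus the image of $J_j$ in $T_j$ lies in $G_j$.

The kernel of the surjection $\tilde U_j/U_j\to J_j/\fm^cM^j$ is the kernel of $z^s$ on $P_{j-1}/(U_j\cap P_{j-1})$. The latter module is a quotient of $P_{j-1}/U_{j-1}$. Comparing cokernels of $z^s$, we see that this kernel has length at most $\ell(\tilde U_{j-1}/U_{j-1})$. Hence
\begin{equation}\label{Eq.J}
\sum_{j\le k}\ell(J_j/\fm^cM^j)\ \ge\ \ell(\tilde U_k/U_k)=\ell\big(P_k/(U_k+z^sP_k)\big)\ \ge\ \ell\big(P_k/(U^0_k+z^sP_k)\big).
\end{equation}
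On the other hand,
\begin{equation}\label{Eq.H}
\ell(H_j/\fm^cM^j)=\ell\big(\cO[t]_j/(\fm^cM^j+z^s\cO[t]_j)\big)\le s\,\ell(\cO'[t]_j/\fm^cM'^j).
\end{equation}
By Lemma \ref{Lem.Volume}(2) and \eqref{Eq.mean} for $X'$, the sum of the right hand sides over $j\le k$ is at most $\big(\sigma e_1\frac{\theta^{N-1}}{(N-1)!}+o(1)\big)p^N$. Subtract \eqref{Eq.J}, and use Lemma \ref{Lem.Poles} and $e_1-\mu'\le e_2$. We obtain
\begin{equation}\label{Eq.HJ}
\sum_{j\le k}\ell(H_j/J_j)\le(\Omega+o(1))\,p^N.
\end{equation}
Since $H_j\supset\fm^c(M^j:z^s)$, Lemma \ref{Lem.Volume}(2) bounds the colength of the image of $H_j$ in $T_j$. Together with \eqref{Eq.HJ} this gives
\begin{equation}\label{Eq.wv}
\E[\chi w]\le\E[\chi\,v(\cdot,\sigma)]+\Omega.
\end{equation}

Inequalities \eqref{Eq.J} and \eqref{Eq.H} also hold over $\C$, with $\fm^c$ replaced by the unit ideal. By Lemma \ref{Lem.Volume}(1) they show that the mean of $v(\cdot,\sigma)$ over $S\Delta$ is
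\[\frac{\bar e_0}{n!}S^n-\frac{\sigma\bar e_1}{(n-1)!}S^{n-1}+\epsilon(S),\qquad\text{with}\quad \epsilon\ge0,\quad\int_0^\theta\epsilon(S)\frac{S^{r-1}}{(r-1)!}\,dS\le\Omega.\]
By Lemma \ref{Lem.Coupling}, its mean over $Q_S$ is not larger. By Lemma \ref{Lem.Moments}, $\E[\chi\epsilon]\le\Omega$. So \eqref{Eq.wv} implies \eqref{Eq.low}.

\smallskip
{\bf Step 4.} By Lemma \ref{Lem.Moments}, $\frac{\bar e_1}{(n-1)!}\E[\chi S^{n-1}]\ge\frac12e_1\frac{\theta^{N-1}}{(N-1)!}$. So the ratio of the two terms on the right of \eqref{Eq.low} is at most
\[\frac{4e_2}{e_1}\Big(1+\frac{\sigma(N-1)}{2\theta}\Big)=\frac{4(n-1)}{\theta\nu}\Big(\frac\theta{N-2}+\frac\sigma2\cdot\frac{N-1}{N-2}\Big)\le\eta.\]
The function $g$ is non-decreasing. Hence
\[\frac{\E[gS^{n-1}]}{\E S^{n-1}}\ge\frac{\E[\chi\,gS^{n-1}]}{\E[\chi S^{n-1}]}\ge\sigma(1-\eta)\frac{\bar e_1}{(n-1)!}.\]
This says that $\E w\le V_0-\sigma(1-\eta)V_1$. Comparison with \eqref{Eq.lower} finishes the proof.
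\end{proof}

\section{Proof of the bound for large germs}
Here we prove Theorem \ref{Thm.Main}. Proposition \ref{Prop.Main} settles the case of large $r\nu$. In the remaining case $\mu'$ is bounded, and we use the fact that $\fb$ has few generators.

\smallskip
{\bf Step 1.} Suppose that
\begin{equation}\label{Eq.large}
r\nu\ge36\,n\ln(6r).
\end{equation}
By Lemma \ref{Lem.Moments}, $\frac{N-1}2-\rho_{n-1}\ge\frac{2n-1}6\ge\frac56$. So we may take $\sigma=\frac56$. Then $\eta\le\frac19\big(\frac1{\ln6}+\frac58\big)<\frac2{15}$, and Proposition \ref{Prop.Main} gives
\[V_0-p_g\ge\Big(\frac56\cdot\frac{13}{15}-\frac29\Big)V_1=\frac12V_1.\]
Lemma \ref{Lem.Moments} also gives $\rho_n<\frac{N-1}2$. So by \eqref{Eq.V} we get $\mu+\mu'-\cf\,p_g>e_1\ge\mu'$, as required.

By Lemma \ref{Lem.nu} we have $r\nu\ge D\ge r$. This proves case (1). For case (2) note that $r/\ln(6r)$ increases with $r$, and that $300\ln n\ge36\ln(1800\,n\ln n)$ for $n\ge3$.

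\smallskip
{\bf Step 2.} Now suppose that \eqref{Eq.large} fails. In the rest of the proof ``bounded'' means bounded by a computable function of $n$. Since $\nu\ge1$, both $r$ and $\nu$ are bounded.

Let $\delta$ be the delta invariant of the general curve section, which lies in $\C^{r+1}$. This curve has at most $e_n=\mult(X,0)$ branches. So Milnor's formula, in the form of \cite{BG}, and Lemma \ref{Lem.nu} give $2\delta\le e_{n-1}\le r\nu e_n$. The ideal $\fm^k$ has colength $ke_n$ in the normalization of the curve, so $\delta\ge ke_n-\binom{k+r}{r+1}$. Taking $k=\lceil r\nu\rceil$ shows that $e_n$ is bounded. Since $\bar e_1\le\nu^{n-1}e_n$, the numbers $e_1$ and $\mu'$ are bounded. By \eqref{Eq.first}, so is $\lambda_0$.

The module $\fb/\fm\fb$ lies in the kernel of $z$ on $\cO/\fm\fb$, and $\fm^{\lambda_0+1}\subset\fm\fb+z\cO$. Hence the number $\tau$ of generators of $\fb$ is at most $\binom{\lambda_0+N-1}{N-1}$, which is bounded.

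\smallskip
{\bf Step 3.} Define $\alpha\in(0,1)$ by $\tau\alpha^{n-1}=\frac1{2(n-1)!}$, and let $\mathbf 1=(1,\dots,1)$. We claim that
\begin{equation}\label{Eq.top}
w^0(\mathbf 1)\le(1-\alpha/2)\,v(\mathbf 1).
\end{equation}
The top graded piece of $G^0$ is the ideal $\fd=\fb^{[p]}\cO$, which has at most $\tau$ generators. By Lemma \ref{Lem.Volume}(2) it contains $\fq^l$, where $\fq=(q_1,\dots,q_n)$, $\ l=\lfloor p/m\rfloor$, and $e:=\ell(\cO/\fq)\le n!\,m^n(v(\mathbf 1)+\epsilon)$. Put $h=\lfloor\alpha l\rfloor$ and $\fr=(q_1^h,\dots,q_n^h)$. Then
\[\frac{e\,h\,l^{n-1}}{(n-1)!}\le\ell(\fq^l/\fq^{l+h})\le\ell(\fd/\fr\fd)+\ell(\fr\fd/\fr\fq^l)\le\tau eh^n+n\,\ell(\fd/\fq^l).\]
By the choice of $\alpha$ this gives $\ell(\fd/\fq^l)\ge ehl^{n-1}/(2\,n!)$. So $\ell(\cO/\fd)\le(1-\alpha/2+o(1))\,el^n/n!$. Letting $p\to\infty$ and then $\epsilon\to0$ proves \eqref{Eq.top}.

\smallskip
{\bf Step 4.} The functions $v$ and $w^0$ are non-decreasing, $w^0\le v$, and $v$ is homogeneous. On the cube $[1-\frac\alpha{4n},1]^r$ we have $v\ge(1-\frac\alpha4)v(\mathbf 1)$. By \eqref{Eq.top}, on this cube $v-w^0\ge\frac\alpha4v(\mathbf 1)\ge\frac\alpha4\E v$. Put $\alpha'=\frac\alpha4\big(\frac\alpha{4n}\big)^r$. By Lemma \ref{Lem.Coupling} and \eqref{Eq.mean},
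\[p_g=\E w^0\le(1-\alpha')\,\E v\le(1-\alpha')V_0.\]
Thus $\cf\,p_g\le(1-\alpha')(\mu+\mu')$, which is less than $\mu$ as soon as $\mu\ge\mu'/\alpha'$. The number $\mu'/\alpha'$ is bounded. This proves case (3).

Finally, a counterexample to \eqref{Eq.Conj} has bounded $r$, $\mu$ and $\mu'$. By \eqref{Eq.first} it has bounded $p_g$. \qed

\section{The sharp second term}
Here we prove Theorem \ref{Thm.Second}. The inequality $\mu+\mu'\ge\cf\,p_g$ is \eqref{Eq.first}.

\smallskip
{\bf Step 1.} Take $\sigma=\frac{N-1}2-\rho_{n-1}$ in Proposition \ref{Prop.Main}. Then $\sigma\le\frac{n-1}2$, so $\sigma\eta\le n^3/(\theta\nu)\le n^3\ln(6r)/D$. Also $(N-1)/\rho_n\le2(N-1)/r\le2n$. Multiply the inequality of the proposition by $\cf$, and use \eqref{Eq.C} and \eqref{Eq.V}:
\[\mu+\mu'-\cf\,p_g\ \ge\ \Big(1+\kappa_{n,r}-\frac{2n^4\ln(6r)}D\Big)e_1.\]
If the bracket is non-negative, we may replace $e_1$ by $\mu'\le e_1$. If it is negative, the inequality with $\mu'$ in place of $e_1$ follows from \eqref{Eq.first}. This proves part (1).

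\smallskip
{\bf Step 2.} By \eqref{Eq.C} and Lemma \ref{Lem.Moments},
\[\kappa_{n,r}\ge\frac{3(N-1)^2}{3r+n-1}-N=\frac{(2n-5)N+3}{3N-2n-1}>\frac{2n-5}3.\]
Let all $f_i$ be homogeneous of degree $d$. The formulas of \cite[\S2]{KN13} give $\bar e_i=d^r(d-1)^{n-i}$ and
\[p_g=\sum_{k_1+\dots+k_r=n}\ \prod_i\binom d{k_i+1}=\sum_{a\in\{0,\dots,d-1\}^r}\binom{|a|}n.\]
Since $\binom xn=\frac1{n!}\big(x-\frac{n-1}2\big)^n+O(x^{n-2})$, the midpoint rule gives
\[p_g=\frac{d^r}{n!}\,\E\Big(dS-\frac{N-1}2\Big)^n+O(d^{N-2}).\]
Hence $V_0-p_g=\big(\frac{N-1}2-\rho_n\big)V_1+O(d^{N-2})$. Equivalently, $\mu+\mu'-\cf\,p_g=(1+\kappa_{n,r})e_1+O(d^{N-2})$. Since $e_1=\mu'+O(d^{N-2})$ and $\mu'$ has order $d^{N-1}$, part (2) follows. \qed

\end{document}
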